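\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\title[Semiregular automorphisms: a short proof]{A short proof of the Giudici--Poto\v{c}nik--Verret theorem on semiregular automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathrm{K}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\begin{abstract}
Giudici, Poto\v{c}nik and Verret proved that an edge-transitive group of automorphisms of a connected graph of valency three or four contains a semiregular element, unless the graph belongs to one of two families of $4$-valent graphs. We give a short proof which treats the two valencies together and needs neither normal quotients nor induction. Apart from elementary group theory, it uses only Burnside's $p^aq^b$ theorem.
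\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, and have no loops or parallel edges; a \emph{multigraph} may have parallel edges. Given a graph $\Gamma$ and a group $G\leq\Aut(\Gamma)$, we call $\Gamma$ \emph{$G$-edge-transitive} if the edge-set $\E(\Gamma)$ is a single $G$-orbit. The stabiliser $G_v$ of a vertex $v$ permutes the neighbourhood $\Gamma(v)$, and the resulting permutation group is written $G_v^{\Gamma(v)}$. We call $\Gamma$ \emph{arc-transitive} if $\Aut(\Gamma)$ is transitive on ordered pairs of adjacent vertices, and \emph{locally arc-transitive} if all the groups $\Aut(\Gamma)_v^{\Gamma(v)}$ are transitive.

An automorphism is \emph{semiregular} if its cycles on the vertex-set $\V(\Gamma)$ have a common length greater than $1$. For an automorphism of prime order, this just says that no vertex is fixed.

Maru\v{s}i\v{c}~\cite{Marusic} asked in 1981 whether vertex-transitive digraphs always have semiregular automorphisms. They do when they are graphs of valency $3$~\cite{MS} or $4$~\cite{DMMN}, and if such a graph is connected then every vertex-transitive group contains one~\cite{GMPV}. Freedman and Lee~\cite{FL} have recently shown that the general answer is negative. Their examples include arc-transitive graphs of valency $63$, so the corresponding question for regular edge-transitive graphs has a negative answer too.

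For small valency, the latter question was settled by Giudici, Poto\v{c}nik and Verret~\cite{GPV}. The purpose of this paper is to simplify the proofs of their results, which we now state.

\begin{theorem}[{\cite[Theorem~1.2]{GPV}}]\label{thm:three}
If $\Gamma$ is a connected $G$-edge-transitive graph of valency $3$, then some element of $G$ is semiregular.
\end{theorem}

In valency $4$, two constructions give exceptions. For $k\geq3$, the \emph{wreath graph} $\W(k,2)$ consists of $k$ disjoint pairs of vertices in cyclic order, each vertex being adjacent to the four vertices in the preceding and following pairs. For a multigraph $\Lambda$, the \emph{subdivided double} $\DD\Lambda$ has as its vertex-set the disjoint union of $\E(\Lambda)$ and $\V(\Lambda)\times\ZZ_2$. Its edges join each $e\in\E(\Lambda)$ to the four pairs $(v,i)$ in which $v$ is an end of $e$.

\begin{theorem}[{\cite[Theorem~1.3]{GPV}}]\label{thm:four}
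If $\Gamma$ is a connected $G$-edge-transitive graph of valency $4$, then one or more of the following is true:
\begin{enumerate}
\item some element of $G$ is semiregular;
\item $\Gamma\cong\W(2^n,2)$, where $n\geq2$; \label{case:wreath}
\item $\Gamma\cong\DD\Lambda$, where $\Lambda$ is an arc-transitive graph of valency $4$ and $|\V(\Lambda)|$ is a power of $2$. \label{case:double}
\end{enumerate}
\end{theorem}

Examples in \cite[Section~4]{GPV} show that (\ref{case:wreath}) and (\ref{case:double}) both occur for groups without semiregular elements. The exceptions disappear on passing to the full automorphism group. (We leave aside the degenerate graphs $\K_1$ and $\K_2$.)

\begin{corollary}[{\cite[Corollary~1.4]{GPV}}]\label{cor:full}
Every connected edge-transitive graph of valency $2$, $3$ or $4$ has a semiregular automorphism. If the graph is bipartite and locally arc-transitive, then it has one that maps each part to itself.
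\end{corollary}

The only earlier proof of Theorem~\ref{thm:four} known to us is the original one. It reduces to the case where $G$ is solvable, takes an elementary abelian normal subgroup and analyses its local actions. In the hardest case, the quotient graph is shown to be the subdivision of a $4$-valent arc-transitive graph. A result of Verret~\cite[Lemma~2.5]{Verret}, itself proved by induction on normal quotients, gives a semiregular automorphism of that graph, which is then lifted to $\Gamma$.

Our contribution is a different choice of normal subgroup, which makes all of this analysis unnecessary. Write the valency as $q+1$, where $q$ is prime, and suppose that $G$ is solvable and $q$ divides $|\E(\Gamma)|$. We take \emph{the last term of the derived series of $G$ whose order is divisible by $q$}, and show in Lemma~\ref{lem:key} that all its elements of order $q$ are semiregular. The closest earlier results are Verret's lemma, which contains the arc-transitive case with $q=3$, and the theorem of Dobson, Malni\v{c}, Maru\v{s}i\v{c} and Nowitz~\cite{DMMN} that a graph of valency $q+1$ with a vertex-transitive $\{2,q\}$-group has a semiregular automorphism.

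The other ideas are not new. The reduction to solvable groups, the connectivity arguments, the use of the centre of a Sylow subgroup and the deduction of the corollary all follow~\cite{GPV}; see in particular Lemmas~2.5--2.7 and Corollary~2.13 there. The identification of the exceptional graphs is a special case of a result of Poto\v{c}nik and Wilson~\cite[Lemma~4.3]{PW}. We prove all of these steps in the form that we need. Beyond elementary group theory, we quote only Burnside's theorem~\cite{Burnside}: \emph{a finite group whose order has at most two prime divisors is solvable.}

\section{Preliminaries}

We begin with a standard consequence of connectivity.

\begin{lemma}\label{lem:edge}
Let $g$ be an automorphism of prime order $r$ of a connected graph $\Gamma$. If $g$ is not semiregular, then it fixes some vertex $v$ and has a cycle of length $r$ on $\Gamma(v)$.
\end{lemma}

\begin{proof}
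Some vertices are fixed by $g$ and some are moved, so a fixed vertex $v$ is adjacent to a moved vertex $w$. The cycle of $g$ through $w$ has length $r$ and lies in $\Gamma(v)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $q$ be a prime and let $\Gamma$ be a connected $G$-edge-transitive graph of valency $q+1$. If $G$ is solvable and $q$ divides $|\E(\Gamma)|$, then $G$ has a semiregular element of order $q$.
\end{lemma}

\begin{proof}
By edge-transitivity, $q$ divides $|G|$. As $G$ is solvable, its derived series has a last term $N$ of order divisible by $q$. Put $M=[N,N]$. Then $N$ and $M$ are normal in $G$, and $q$ does not divide $|M|$. Take $g\in N$ of order $q$ and suppose that $g$ is not semiregular. By Lemma~\ref{lem:edge}, $g$ fixes a vertex $v$ and induces a $q$-cycle on the $q+1$ points of $\Gamma(v)$.

We first show that $M_v$ is transitive on $\Gamma(v)$. The groups $N_x\cap N_y$ with $\{x,y\}\in\E(\Gamma)$ are conjugate in $G$, so the orbits of $N_v$ on $\Gamma(v)$ all have the same length. This length is at least $q$ and divides $q+1$, so it equals $q+1$. Thus $N_v^{\Gamma(v)}$ is transitive and contains a $q$-cycle, which makes it $2$-transitive and nonabelian. Its derived subgroup is a nontrivial normal subgroup of a $2$-transitive group, and hence is transitive. Since $[N_v,N_v]\leq M_v$, the assertion follows. By normality, $M_x$ is transitive on $\Gamma(x)$ for every $x\in v^G$.

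Let $U=\V(\Gamma)\setminus v^G$. If $U$ is empty, then any two edges with a common end lie in the same $M$-orbit, so $\E(\Gamma)$ is an $M$-orbit by connectivity. If $U$ is not empty, then some edge joins $U$ to $v^G$, and hence every edge does. Any two vertices of $U$ with a common neighbour then lie in the same $M$-orbit, so $U$ is an $M$-orbit by connectivity, and $|\E(\Gamma)|=(q+1)|U|$. In both cases $|\E(\Gamma)|$ divides $(q+1)|M|$. This number is coprime to $q$, a contradiction.
\end{proof}

We can now describe a group without semiregular elements in both valencies at once.

\begin{lemma}\label{lem:central}
Let $(d,p)$ be $(3,3)$ or $(4,2)$, and let $\Gamma$ be a connected $G$-edge-transitive graph of valency $d$. Suppose that $G$ has no semiregular element, and let $P$ be a Sylow $p$-subgroup of $G$. Then
\begin{enumerate}
\item $|\E(\Gamma)|$ is a power of $p$, and $P$ is transitive on $\E(\Gamma)$;
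\item $\Gamma$ is bipartite with $P$-invariant parts $A$ and $B$, where $A$ is the set of vertices fixed by some element $z$ of order $p$ in the centre of $P$;
\item vertices in the same $\langle z\rangle$-orbit on $B$ have the same neighbourhood.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:edge}, no element of $G$ has prime order greater than $d$. Hence $G$ is a $\{2,3\}$-group, and is solvable by Burnside's theorem. Put $q=d-1$, so that $\{p,q\}=\{2,3\}$. The number $|\E(\Gamma)|$ divides $|G|$ and is coprime to $q$ by Lemma~\ref{lem:key}, so it is a power of $p$. For an edge $e$, the subgroups $G_e$ and $P$ therefore have coprime indices in $G$. Thus $G=G_eP$, proving (1).

In particular $P\neq1$, so its centre contains an element $z$ of order $p$. Let $A$ and $B$ be the sets of vertices fixed and moved by $z$, respectively. Both are $P$-invariant. Some edge joins $A$ to $B$ by Lemma~\ref{lem:edge}, and so every edge does by (1). This proves (2). Finally, if $b\in B$ then $\Gamma(b)\subseteq A$, whence $\Gamma(b^z)=\Gamma(b)^z=\Gamma(b)$.
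\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thm:three}}
Suppose that $G$ has no semiregular element, and take $P$, $z$, $A$ and $B$ from Lemma~\ref{lem:central}. A $\langle z\rangle$-orbit on $B$ consists of three vertices with the same three neighbours. As $\Gamma$ is connected and $3$-valent, it follows that $\Gamma\cong\K_{3,3}$. The $3$-group $P$ preserves $A$ and $B$, so it lies in $\Alt(A)\times\Alt(B)$, a group of order $9$. Being transitive on the nine edges, $P$ is the whole of this group. It therefore contains a product of two disjoint $3$-cycles, which is semiregular, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:four}}
Suppose again that $G$ has no semiregular element, and take $P$, $z$, $A$ and $B$ from Lemma~\ref{lem:central}. Now $z$ is an involution, and for each $a\in A$ the set $\Gamma(a)$ is the union of two $\langle z\rangle$-orbits on $B$. Let $\Lambda$ be the multigraph whose vertices are the $\langle z\rangle$-orbits on $B$ and whose edge-set is $A$, the ends of $a$ being the two orbits in $\Gamma(a)$. Labelling the two members of each orbit by $0$ and $1$ gives
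\[
\Gamma\cong\DD\Lambda .
\]
In particular, $\Lambda$ is connected and $4$-valent. Its number of vertices is $k=|B|/2=|\E(\Gamma)|/8$, which is a power of $2$.

Since $P$ centralises $z$, it acts on $\Lambda$. It is transitive on the adjacent pairs $(a,b)\in A\times B$, and hence on the incident edge--vertex pairs of $\Lambda$. So any two adjacent vertices of $\Lambda$ are joined by the same number $m$ of edges, and $m$ divides $4$. If $m=1$, then $\Lambda$ is an arc-transitive graph and (\ref{case:double}) holds.

If $m=2$, then $\Lambda$ is a $k$-cycle with every edge doubled. If $m=4$, then $\Lambda$ consists of $k=2$ vertices joined by four edges. In both cases we can list the vertices of $\Lambda$ as $B_1,\ldots,B_k$ and split its edges into pairs $A_1,\ldots,A_k$ so that both edges in $A_i$ join $B_i$ to $B_{i+1}$, with subscripts read modulo $k$. The cyclic sequence of pairs $B_1,A_1,\ldots,B_k,A_k$ exhibits $\Gamma$ as $\W(2k,2)$. Since $k\geq2$ is a power of $2$, this gives (\ref{case:wreath}). \qed

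\subsection{Proof of Corollary~\ref{cor:full}}
Let $\Gamma$ be the graph. If it is bipartite and locally arc-transitive, let $G$ be the group of automorphisms preserving each part. This group contains every vertex-stabiliser of $\Aut(\Gamma)$, so it is edge-transitive by connectivity. Otherwise let $G=\Aut(\Gamma)$. We need a semiregular element of $G$, and by the two theorems we may assume that $\Gamma$ is a cycle or is as in (\ref{case:wreath}) or (\ref{case:double}) of Theorem~\ref{thm:four}.

For a cycle, rotate through two steps. For a wreath graph, interchange the two vertices in every pair. Both automorphisms are semiregular and preserve the parts of any bipartition.

Finally, let $\Gamma=\DD\Lambda$ be as in (\ref{case:double}). The number of ordered pairs of adjacent vertices of $\Lambda$ is a power of $2$. As in the proof of Lemma~\ref{lem:central}, a Sylow $2$-subgroup of $\Aut(\Lambda)$ is transitive on these pairs, and hence on $\V(\Lambda)$ and on $\E(\Lambda)$. An involution $t$ in its centre therefore fixes no vertex of $\Lambda$. If $t$ fixed one edge, it would fix every edge, and hence every vertex, since each vertex is the intersection of two edges. So $e\mapsto e^t$, $(v,i)\mapsto(v^t,i)$ is a semiregular automorphism of $\DD\Lambda$ preserving both parts. \qed

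\end{document}
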